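# OPTIMAL CARNE–VAROPOULOS BOUNDS FOR NONREVERSIBLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

We find the best constant in the exponent of Mathieu's Carne–Varopoulos bound for centered Markov chains, and we remove both the lower bound on the measure and the bound on the lengths of the cycles. For every distribution of cycle lengths we compute the exact worst-case rate of decay. A Gaussian bound is guaranteed precisely when this distribution has a finite second moment. We also prove that the sector condition alone implies a Carne–Varopoulos bound, again with the best exponent.

**1. Introduction.** Consider a Markov chain $X$ on a countable set $V$, with kernel $q$, transition probabilities $p_t(x,y)$ and a positive invariant measure $m$. Join $x$ and $y$ by an edge when $q(x,y)+q(y,x)>0$, and let $d(x,y)$ be the graph distance.

We ask how small $p_t(x,y)$ must be when $d(x,y)$ is large. Section 2 gives upper bounds, and Section 3 constructs chains that attain them.

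*The reversible bound and its extension.* If $m$ is reversible, the theorem of Varopoulos [15] and Carne [2] states that

$$p_t(x,y)\le 2\sqrt{\frac{m(y)}{m(x)}}\,e^{-d^2(x,y)/(2t)}.\tag{1}$$

Mathieu [11] calls a chain *centered* if the flow $m(x)q(x,y)$ is a positive combination of oriented cycles of length at most some $L$. Assuming also that $\varepsilon=\inf m>0$, he proves ([11], Theorem 2.8)

$$p_t(x,y)\le Cm(y)e^{-d^2(x,y)/(Ct)},\tag{2}$$

with an unspecified $C=C(\varepsilon,L)$.

*The best exponent.* We show, without any assumption on $\inf m$, that a centered chain satisfies

$$p_t(x,y)\le 2\sqrt{\frac{m(y)}{m(x)}}\,e^{-d^2(x,y)/(2\sigma^2t)}\tag{3}$$

with $\sigma=\sigma_L$. Here $\sigma_1=\sigma_2=\sigma_3=1$ and, for $\ell\ge4$,

$$\sigma_\ell^2=\frac{\ell^2+8}{12}\quad(\ell\text{ even}),\qquad \sigma_\ell^2=\frac{(\ell^2-1)(\ell^2+3)}{12\,\ell^2}\quad(\ell\text{ odd}).\tag{4}$$

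This contains (2), since $\sqrt{m(y)/m(x)}\le m(y)/\varepsilon$. For no $L\ge2$ can $\sigma_L$ be lowered, even if $m\equiv1$ and the prefactor may depend on the chain. In particular, (1) holds unchanged for cycles of length three and fails for cycles of length four.

*Unbounded cycles.* What matters is the distribution $\rho_x$ of the length of a cycle through $x$. Theorem 2.4 gives (3) whenever the second moments of the $\rho_x$ are bounded. It follows from Theorem 2.3, which has no moment assumption and gives an explicit rate function of the velocity $d(x,y)/t$. Theorem 3.1 shows that this rate is optimal for every length distribution and every velocity less than 1, and that the second moment is necessary.

We also sharpen the version of (2) that includes on-diagonal decay (Theorem 2.8). For bounded cycles and velocities bounded away from 1, we gain a further factor $(1+d^2/t)^{-1/2}$ (Theorem 2.9). The resulting bound is attained up to a multiplicative constant when $d$ is proportional to $t$. We do not determine the best prefactor in the other regimes.

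*The sector condition.* Centered chains satisfy a sector condition ([11], Lemma 2.12). We prove that this condition suffices by itself: if it holds with constant $M$, then (3) holds with $\sigma=M$ (Theorem 2.12). This is optimal for every $M\ge1$ (Proposition 3.2).

*An example.* Let $L$ be even. Label the edges of one half of the circle $\mathbb Z_L$ by $+1$ and those of the other half by $-1$. Run a simple random walk $Z_t$ on the circle, and let $Y_t$ be the sum of the labels crossed, regardless of the direction of crossing. A full turn in either direction leaves $Y$ unchanged, so $(Y_t,Z_t)$ is centered with cycles of length $L$. This discrete form of Taylor's shear dispersion [14] is the extremal chain for (3). For $L=2$, $Y$ is the simple random walk on $\mathbb Z$ that appears in Carne's proof.

*Further references.* Peyre [13] gave a probabilistic proof of (1), with $\sqrt e$ in place of 2. Diaconis and Saloff-Coste [8] adapted Carne's argument to certain normal contractions. Dungey [9] proved Gaussian bounds for centered random walks on groups. Deuschel and Kösters [6] applied the results of [11] to random environments. Deuschel, Slowik and Weng [7] proved an invariance principle with unbounded cycles, and their hypotheses also involve the second moment of the cycle length.

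Like [10] and [11], we use the exponential weights of Davies [4]. We estimate the numerical radius of the weighted operator and then apply Berger's power inequality [12]. Unlike the norm, the numerical radius can be bounded sharply one cycle at a time. The variance behind (4) is of the kind studied in [1] under the name of spread constant.

## 2. Upper bounds for Markov chains on graphs.

2.1. *Definitions.* We assume that the graph is connected. Irreducibility is not needed.

A *cycle* of length $|\gamma|=\ell\ge1$ is a sequence $\gamma=(x_k,k\in\mathbb Z_\ell)$ in $V$, possibly with repetitions. Let $N(x,\gamma)$ be the number of $k$ with $x_k=x$, and $N((x,y),\gamma)$ the number of $k$ with $(x_k,x_{k+1})=(x,y)$.

DEFINITION 2.1. A *cycle system* is a countable family of cycles $\gamma_i$ with weights $q_i>0$ such that, for all $x,y$,

$$r(x,y):=m(x)q(x,y)-\sum_iq_iN((x,y),\gamma_i)\ge0.\tag{5}$$

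Its *length distribution* at $x$ is the probability measure on $\{1,2,\dots,\infty\}$ given by

$$\rho_x(\ell)=\frac1{m(x)}\sum_{i:|\gamma_i|=\ell}q_iN(x,\gamma_i),\qquad \rho_x(\infty)=1-\sum_{\ell<\infty}\rho_x(\ell).$$

Given a set $\mathcal R$ of such measures, $X$ is *of type* $\mathcal R$ if it has a cycle system with $\rho_x\in\mathcal R$ for every $x$.

By invariance of $m$, we have $\sum_yr(x,y)=\sum_yr(y,x)=m(x)\rho_x(\infty)$.

REMARK 2.2. Let $\mathcal R_L$ be the set of all probability measures on $\{1,\dots,L\}$. A chain that is centered in the sense of [11], with cycles of length at most $L$, is of type $\mathcal R_L$. A reversible chain is of type $\mathcal R_2$.

For $k\in\mathbb Z_\ell$, let $\tau_k$ be the distance from $k$ to $0$ on the circle, and put $\xi_k=\xi^\ell_k=\tau_{k+1}-\tau_k$. Thus $\xi$ consists of $\lfloor\ell/2\rfloor$ entries $+1$, then a zero if $\ell$ is odd, then $\lfloor\ell/2\rfloor$ entries $-1$. Summing squares shows that $\sigma_\ell^2=4\operatorname{Var}(\tau)$ for $\ell\ne1,3$, where the variance refers to the uniform measure. The sequence $\sigma_\ell$ is nondecreasing, and we set $\sigma_\infty=\infty$. Define

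$$w_\ell(s)=\max\Big\{\sum_{k\in\mathbb Z_\ell}e^{s\xi_k}g_kg_{k+1}:\ g\in\mathbb R^{\mathbb Z_\ell},\ \sum_kg_k^2=1\Big\},\qquad w_\infty(s)=e^{|s|}.\tag{6}$$

For instance, $w_1=1$, $w_2(s)=\cosh s$ and $w_4(s)=\sqrt{\cosh2s}$.

For finite $\ell$, the function $w_\ell$ is analytic, being a Perron eigenvalue. It is even, because the reflection $k\mapsto-k$ changes the sign of the edge labels. We have $w_\ell(s)\le e^{|s|}$, and a constant test vector gives

$$w_\ell(s)\ge1+\tfrac23(\cosh s-1)\qquad(\ell\ge2).\tag{7}$$

Finally, associate with $\mathcal R$ the functions

$$W(s)=\sup_{\rho\in\mathcal R}\sum_{\ell\le\infty}\rho(\ell)w_\ell(s),\qquad I(v)=\sup_{s\ge0}\big(sv-\log W(s)\big).\tag{8}$$

Our two main upper bounds are the following.

THEOREM 2.3. *If $X$ is of type $\mathcal R$, then, for all $x,y\in V$ and $t\ge1$,*

$$p_t(x,y)\le2\sqrt{\frac{m(y)}{m(x)}}\,e^{-tI(d(x,y)/t)}.$$

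THEOREM 2.4. *If $X$ has a cycle system with*

$$\sigma^2:=\sup_x\sum_{\ell\le\infty}\rho_x(\ell)\sigma_\ell^2<\infty,$$

*then* (3) *holds for all $x,y\in V$ and $t\ge1$. In particular, chains of type $\mathcal R_L$ satisfy* (3) *with $\sigma=\sigma_L$.*

The factor 2 in Theorem 2.3 cannot be lowered. The chain that alternates between two points has $I(1)=\log2$ and gives equality at $t=1$.

2.2. *Proof of Theorems* 2.3 *and* 2.4.

*Preliminaries on the numerical radius.* We work in the complex space $L^2(V,m)$, on which the transition operator $Q$ is a contraction. Put $e_x=\mathbf 1_x/\sqrt{m(x)}$. Given a 1-Lipschitz function $\phi:V\to\mathbb Z$, define the bounded operator

$$Q_sf(x)=\sum_yq(x,y)e^{s(\phi(y)-\phi(x))}f(y).$$

The numerical radius of a bounded operator $T$ is $\operatorname{nr}(T)=\sup_{\|g\|=1}|\langle Tg,g\rangle|$. By polarization, $\|T\|\le2\operatorname{nr}(T)$. Berger's inequality states that $\operatorname{nr}(T^t)\le\operatorname{nr}(T)^t$ for all integers $t\ge1$; see [12].

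LEMMA 2.5. *Suppose that $\langle Q_sg,g\rangle\le\lambda\|g\|^2$ for every such $\phi$ and every finitely supported $g\ge0$. Then*

$$\|Q_s^t\|\le2\lambda^t.\tag{9}$$

*If moreover $s\ge0$, then, for all $x\in V$ and $B\subset V$,*

$$\mathbb P[X_t\in B\,|\,X_0=x]\le2\sqrt{m(B)/m(x)}\;\lambda^te^{-sd(x,B)}.\tag{10}$$

PROOF. Since $|\langle Q_sg,g\rangle|\le\langle Q_s|g|,|g|\rangle$, we have $\operatorname{nr}(Q_s)\le\lambda$, and (9) follows. For $\phi=d(x,\cdot)$, the left side of (10) is at most $e^{-sd(x,B)}Q_s^t\mathbf 1_B(x)$. Finally, $\sqrt{m(x)}\,Q_s^t\mathbf 1_B(x)\le\|Q_s^t\|\sqrt{m(B)}$. □

*Rearrangement on a cycle.* The next lemma, in the spirit of Hardy, Littlewood and Pólya, says that $\tau$ is the worst Lipschitz function on the circle.

LEMMA 2.6. *Let $\zeta\in[-1,1]^{\mathbb Z_\ell}$ have sum zero. For all $s\in\mathbb R$ and $g\ge0$,*

$$\sum_ke^{s\zeta_k}g_kg_{k+1}\le w_\ell(s)\sum_kg_k^2.$$

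PROOF. We may take $s\ge0$. The left side is convex in $\zeta$, so we may assume that $\zeta$ is an extreme point of the admissible set. Then at most one coordinate lies in $(-1,1)$, and that coordinate is an integer. Hence $\zeta$ is a permutation of $\xi$. This settles the case $\ell\le2$.

For $\ell\ge3$, rename the vertices $1,\dots,\ell$ so that their circular order is $\dots,5,3,1,2,4,\dots$. List the edges in the order

$$\{1,2\},\ \{1,3\},\ \{2,4\},\ \dots,\ \{\ell-2,\ell\},\ \{\ell-1,\ell\}.$$

Each initial segment of this list is an arc. Sorting $\zeta$ decreasingly along the list therefore produces $\xi$, up to a symmetry of the circle. It remains to show that sorting both $\zeta$ and $g$ decreasingly does not decrease the sum.

Decompose the edge weights and both factors $g$ into level sets. The claim reduces to the following statement. Let $A\subset B$ be vertex sets of sizes $1\le a\le b$, and let $F$ be a set of $j$ edges. Then the number $n$ of pairs $(u,v)\in A\times B$ with $\{u,v\}\in F$ is largest when $A,B,F$ are initial segments.

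A set of $a$ vertices contains at most $a'$ edges, where $a'=a-1$ for $a<\ell$ and $\ell'=\ell$. Now $n$ is the number of edges of $F$ inside $A$, plus the number of edges of $F$ inside $B$ that meet $A$. Since all degrees equal 2,

$$n\le\min\{2a,\ \min(j,a')+\min(j,b')\}.$$

For initial segments, $n=\min(j,a')+\min(j,b',a+1)$. This equals the second term of the minimum if $\min(j,b')\le a+1$, and equals $2a$ otherwise. □

PROOF OF THEOREM 2.3. Let $g\ge0$, and split $\langle Q_sg,g\rangle$ according to (5). On each cycle, apply Lemma 2.6 to the increments of $\phi$. In the terms weighted by $r$, use $2g(x)g(y)\le g(x)^2+g(y)^2$. We obtain

$$\langle Q_sg,g\rangle\le\sum_xm(x)g(x)^2\sum_{\ell\le\infty}\rho_x(\ell)w_\ell(s)\le W(s)\|g\|^2.$$

Apply (10) with $B=\{y\}$ and optimize in $s$. □

*The eigenvalue of a cycle.* For $\sigma\ge1$ we have

$$\sqrt{1+\sigma^2\sinh^2s}\le1+\sigma^2(\cosh s-1)\le\cosh(\sigma s)\le e^{\sigma^2s^2/2}.\tag{11}$$

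The first inequality follows by squaring, and the others by comparing power series.

LEMMA 2.7. *For all finite $\ell$ and all $s$, we have $w_\ell(s)\le1+\sigma_\ell^2(\cosh s-1)$. If $\ell\ne1,3$, then $w_\ell''(0)=\sigma_\ell^2$.*

PROOF. For $\ell=1,2,4$, use the explicit formulas and (11).

For $\ell=3,5$, put $z=2w_\ell(s)\ge2$ and $P=z^2+z-1\ge5$. The characteristic equations are, respectively,

$$(z-2)(z+1)^2=4z\sinh^2s,\qquad (z-2)P^2=4z(2z^2-1)\sinh^2s.$$

The first gives $w_3^2-1\le\sinh^2s$. Since $z^2+2z-2\le6P/5$, the second gives

$$\frac{w_5^2-1}{\sinh^2s}=2+\frac{z^2+2z-2}{P^2}\le\frac{56}{25}=\sigma_5^2,$$

with equality in the limit $s\to0$. In both cases, (11) completes the proof.

Now let $\ell\ge6$ and $\sigma=\sigma_\ell$. Consider the real quadratic forms

$$N(g)=\sum g_k^2,\qquad D(g)=\tfrac12\sum(g_{k+1}-g_k)^2,\qquad B(g)=\sum\xi_kg_kg_{k+1},$$

$$J(g)=2\sigma^2N(g)-2\sum\xi_k^2g_kg_{k+1}-D(g).$$

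The same letters denote the associated symmetric bilinear forms. Because $e^{s\xi_k}=1+\xi_k\sinh s+\xi_k^2(\cosh s-1)$,

$$\begin{aligned}&\big(1+\sigma^2(\cosh s-1)\big)N(g)-\sum e^{s\xi_k}g_kg_{k+1}\\&\qquad=\cosh^2(s/2)\,D(g)+\sinh^2(s/2)\,J(g)-\sinh(s)\,B(g).\end{aligned}\tag{12}$$

The upper bound will follow once we know that $J\ge0$ and $B^2\le DJ$. We need two estimates.

First, let $\psi$ be $\tau$ minus its mean, and put $R=\sum(\psi_k+\psi_{k+1})^2$. Then $R=4\sum\psi_k^2-\sum\xi_k^2=J(\mathbf 1)/2$. Summation by parts and the Cauchy–Schwarz inequality give, for every $u$,

$$2B(\mathbf 1,u)=-\sum(\psi_k+\psi_{k+1})(u_{k+1}-u_k),\qquad 4B(\mathbf 1,u)^2\le J(\mathbf 1)D(u).\tag{13}$$

Second, put $\kappa=2(\sigma^2-1)$. For even $\ell$ we have $J=\kappa N+D$. For $\ell=2n+1$ there is an additional term $2g_ng_{n+1}$. Since $D(g)\ge\frac12(g_{n+1}-g_n)^2$, in both cases

$$\kappa N\le J\le(\kappa+1)N+D.$$

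In particular, $J$ is an inner product. Let $h$ be $J$-orthogonal to the constants, and let $\bar h$ be its mean. The Poincaré inequality on the circle yields

$$J(h)\le J(h-\bar h)\le\Big(\frac{\kappa+1}{2\sin^2(\pi/\ell)}+1\Big)D(h)\le\frac{\kappa^2}2D(h).\tag{14}$$

The last step amounts to $\sin^{-2}(\pi/\ell)\le\kappa-1-1/(\kappa+1)$. For $\ell=6$ this reads $4\le238/57$. For $\ell=7$ the left side is less than $5.32$ and the right side exceeds $5.35$. For $\ell\ge8$ we have $\sin(\pi/\ell)\ge3/\ell$ and $\kappa\ge(\ell^2-11)/6$, so it follows from $\ell^2/9\le\ell^2/6-3$.

The reflection $k\mapsto-k$ preserves $D$ and $J$ and changes the sign of $B$. Write $g=c+h+u$, where $c$ is constant, $h$ is even and $J$-orthogonal to the constants, and $u$ is odd. Then

$$D(g)=D(h)+D(u),\qquad J(g)=J(c)+J(h)+J(u),\qquad B(g)=2B(c+h,u).$$

Let $\alpha$ and $\beta$ be the norms, with respect to $\sqrt J$, of the linear form $2B(\cdot,u)$ on the constants and on their $J$-orthogonal complement. By (13), $\alpha^2\le D(u)$. From $B(f,u)^2\le N(f)N(u)$ we get $\alpha^2+\beta^2\le4J(u)/\kappa^2$. Since (14) applies to $u$, it follows that

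$$\beta^2\le\big(D(u)-\alpha^2\big)+2J(u)/\kappa^2.$$

Applying (14) to $h$, and then the Cauchy–Schwarz inequality, we conclude that

$$|B(g)|\le\alpha\sqrt{J(c)}+\sqrt{D(u)-\alpha^2}\sqrt{J(h)}+\sqrt{D(h)}\sqrt{J(u)}\le\sqrt{D(g)J(g)}.$$

This proves the upper bound.

To compute $w_\ell''(0)$, choose $u$ with $u_{k+1}-u_k=-(\psi_k+\psi_{k+1})$, which is possible because $\sum\psi_k=0$. For $g=\mathbf 1+su$, the right side of (12) is $s^2(R/2+R/2-R)+O(s^3)=O(s^3)$. Thus the upper bound is exact to second order. □

PROOF OF THEOREM 2.4. Take $\mathcal R=\{\rho_x:x\in V\}$. The bound of Lemma 2.7 is affine in $\sigma_\ell^2$, so $W(s)\le1+\sigma^2(\cosh s-1)$. Since $\sigma\ge1$, (11) gives $I(v)\ge v^2/(2\sigma^2)$, and Theorem 2.3 applies. □

By (9), we have also shown that, for every $\phi$ and all real $s$,

$$\|Q_s^t\|\le2e^{\sigma^2s^2t/2}.\tag{15}$$

2.3. *Polynomial factors.* In this section we write $d=d(x,y)$. We first improve Theorem 2.10 of [11]. The correction term has the form familiar from the symmetric case [5].

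THEOREM 2.8. *In the setting of Theorem* 2.4*, let $\nu\ge0$ and suppose that $p_t(x,y)\le C_1m(y)t^{-\nu/2}$ for all $x,y$ and $t\ge1$. Then, with $C$ depending only on $\nu$,*

$$p_t(x,y)\le CC_1m(y)\,t^{-\nu/2}\Big(1+\frac{d^2}{\sigma^2t}\Big)^{\nu/2}e^{-d^2/(2\sigma^2t)}.$$

PROOF. For $f\ge0$, the Cauchy–Schwarz inequality bounds $(Q_s^tf)^2$ both by $Q_{2s}^t(f^2)$ and by $Q^tf\cdot Q_{2s}^tf$. Hence $\|Q^t\|_{2\to\infty}^2\le C_1t^{-\nu/2}$, and

$$(Q_s^{4n}f)^2\le Q_{2s}^n\big(Q^{3n}f\cdot Q_{2s}^{3n}f\big).$$

Put $a(n)=C_1^{-1/2}n^{\nu/4}\sup\{\|Q_s^n\|_{2\to\infty}:\sigma^2s^2n\le1\}$. The last inequality and (15) give $a(4n)^2\le Ka(n)$ with $K=2^{\nu+1}e^{3/2}$. Since $a(1)\le e$, we have $a(n)\le K$ whenever $n$ is a power of 4.

The Markov operator $Q^*$ satisfies the same on-diagonal bound. It also satisfies (15), because $(Q_s)^*=(Q^*)_{-s}$. By duality, our estimate therefore holds for $\|Q_s^n\|_{1\to2}$ too.

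The cases $t=1$ and $d>t$ are trivial. Otherwise take $\phi=d(x,\cdot)$ and $s=d/(\sigma^2t)$, and let $n\ge1$ be the largest power of 4 with $2n\le t$ and $\sigma^2s^2n\le1$. Then

$$\frac{p_t(x,y)e^{sd}}{m(y)}\le\|Q_s^n\|_{2\to\infty}\|Q_s^{t-2n}\|\,\|Q_s^n\|_{1\to2}\le2K^2C_1n^{-\nu/2}e^{\sigma^2s^2t/2}.$$

The result follows because $1/n\le8t^{-1}(1+d^2/(\sigma^2t))$. □

For bounded cycles one gains a polynomial factor even without on-diagonal decay. The proof uses a weighted resolvent estimate of Combes–Thomas type [3].

THEOREM 2.9. *Let $\mathcal R\subset\mathcal R_L$ and $v_0<1$. There is $C=C(\mathcal R,v_0)$ such that every chain of type $\mathcal R$ satisfies, for $d\le v_0t$,*

$$p_t(x,y)\le C\sqrt{\frac{m(y)}{m(x)}}\,\Big(1+\frac{d^2}t\Big)^{-1/2}e^{-tI(d/t)}.$$

PROOF. We may assume $L\ge2$ and $\mathcal R\ne\{\delta_1\}$. The positive constants $c,C$ depend only on $\mathcal R$ and $v_0$.

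By (7), $W(s)\ge1+c(\cosh s-1)$. The supremum defining $I(d/t)$ is therefore attained at some $s\le s_1=s_1(\mathcal R,v_0)$, and $sd\ge tI(d/t)\ge cd^2/t$. Theorem 2.3 covers bounded values of $d^2/t$, so we may assume $sd\ge1$ and $d\ge L$. It suffices to prove that

$$\langle Q^te_y,e_x\rangle\le C(sd)^{-1/2}W(s)^te^{-sd}.\tag{16}$$

*Step* 1: *the numerical range of a cycle.* Put $n=L!$, and let $\Pi$ be the convex hull of the $2n$th roots of unity. Its support function is $H(\beta)=\max_{z\in\Pi}\operatorname{Re}(e^{-i\beta}z)$.

For $\ell\le L$ and $\zeta\in\{-1,0,1\}^{\mathbb Z_\ell}$ of sum zero, let $h(a,\beta)$ be the top eigenvalue of the Hermitian form $\operatorname{Re}(e^{-i\beta}\sum e^{a\zeta_k}\bar g_kg_{k+1})$. We claim that, for $K$ large enough and $0\le a\le s_1+1$,

$$h(a,\beta)\le w_\ell(a)\big[(1-\mu(a))H(\beta)+\mu(a)\big],\qquad \mu(a)=\frac{Ka^2}{1+Ka^2}.\tag{17}$$

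There are finitely many $\zeta$ and the right side increases with $K$, so we may fix $\zeta$. Both sides have period $2\pi/\ell$ in $\beta$, so take $|\beta|\le\pi/\ell$. Then $h(0,\beta)=\cos\beta\le H(\beta)$. By Lemma 2.6, $h(a,\beta)\le h(a,0)\le w_\ell(a)$.

Consider small $a$ first. For $|\beta|\le3\pi/(4n)$, the eigenvalue $h(0,\beta)$ is simple, with constant eigenvector. Thus $h$ is smooth nearby, and $\partial_ah(0,\beta)=0$ because $\sum\zeta_k=0$. Also, $h$ is even in $\beta$. Hence $h(a,\beta)-h(a,0)\cos\beta$ vanishes to second order on both axes, and

$$h(a,\beta)\le w_\ell(a)\cos\beta+Ca^2(1-\cos\beta).$$

For $|\beta|\ge3\pi/(4n)$, we have $h(0,\beta)\le\cos(3\pi/(4n))<\min H$, so $h(a,\beta)\le H(\beta)$ for small $a$. This proves (17) for all large $K$ on an interval $0\le a\le a_0$ that does not depend on $K$.

Now let $a\ge a_0$. The characteristic polynomial of the form is $P_a(z)-2^{1-\ell}\cos\ell\beta$, where $P_a$ does not depend on $\beta$. By the mean value theorem,

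$$h(a,0)-h(a,\beta)\ge c(1-\cos\ell\beta)\ge c(1-H(\beta)).$$

This gives (17) once $K$ is so large that $w_\ell(a)(1-\mu(a))\le c$ on $[a_0,s_1+1]$.

*Step* 2: *a separating direction.* Let $\lambda=W(s)e^{i\omega}$, and let $\delta$ be the distance from $\omega$ to $(\pi/n)\mathbb Z$. For a small constant $\eta\in(0,1]$, define $a\in[s,s+1]$ by

$$a^2=s^2+\eta\frac{\delta^2}{s^2+\delta},$$

and write $\mu=\mu(a)$. Then $\mu\le C(s^2+\delta)$ and $1-\mu\ge c$. For $z\in\Pi$ we have $|z|\le1$ and $|e^{i\omega}-z|\ge c\delta$, so

$$|e^{i\omega}-(1-\mu)z|\ge\sqrt{\mu^2+(1-\mu)^2|e^{i\omega}-z|^2}\ge\mu+c\frac{\delta^2}{s^2+\delta}.$$

As the $w_\ell$ are smooth and even, $|\lambda/W(a)-e^{i\omega}|\le C(a^2-s^2)$. For $\eta$ small enough, $\lambda/W(a)$ thus lies at distance at least $\mu$ from the convex set $(1-\mu)\Pi$. Hence there is $\beta$ such that

$$\operatorname{Re}(e^{-i\beta}\lambda)\ge W(a)\big[(1-\mu)H(\beta)+\mu\big]\ge H(\beta)+cs^2.\tag{18}$$

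The last step uses $0\le H\le1$ and $\min(W(a)-1,\mu)\ge cs^2$.

*Step* 3: *the resolvent.* Let $u=(\lambda-Q)^{-1}e_y$, so that $\|u\|\le(W(s)-1)^{-1}\le Cs^{-2}$. Take $\phi=-\min(d(y,\cdot),d-L)$ and $g=e^{-a\phi}u$. Then $(\lambda-Q_a)g=e_y$ and $g(y)=u(y)$. Let $h_j$ be the eigenvalue of Step 1 for the increments of $\phi$ along $\gamma_j$. Splitting into cycles gives

$$Cs^{-2}\ge\operatorname{Re}\big(e^{-i\beta}\langle(\lambda-Q_a)g,g\rangle\big)\ge\sum_{z\in V}|g(z)|^2\sum_jq_jN(z,\gamma_j)\big(\operatorname{Re}(e^{-i\beta}\lambda)-h_j(a,\beta)\big).$$

By (17) and (18), each inner sum is nonnegative. On every cycle through $x$, the function $\phi$ is constant, so $h_j(a,\beta)\le H(\beta)$. By (18), the inner sum at $z=x$ is then at least $cs^2m(x)$. Consequently,

$$|\langle(\lambda-Q)^{-1}e_y,e_x\rangle|\le Cs^{-2}e^{-ad}.$$

Insert this in Cauchy's formula $Q^t=\frac1{2\pi}\int_0^{2\pi}\lambda^{t+1}(\lambda-Q)^{-1}d\omega$. Use $a-s\ge c\delta^2(s^2+\delta)^{-3/2}$ and substitute $\delta=s^2b$. The left side of (16) is then at most

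$$CW(s)^te^{-sd}\int_0^\infty\exp\Big(-\frac{c\,sd\,b^2}{(1+b)^{3/2}}\Big)\,db.$$

Since $sd\ge1$, the integral is at most $C(sd)^{-1/2}$. □

REMARK 2.10. For chains of type $\mathcal R_L$, the factor 2 in (3), with $\sigma=\sigma_L$, may be replaced by $C_L(1+d^2/t)^{-1/2}$ for all $d$ and $t$. For $d\le t/2$ this follows from Theorem 2.9. For $t/2<d\le t$ it follows from Theorem 2.3, since $W(s)\le\cosh(\sigma_Ls)$ gives $I(v)\ge v^2/(2\sigma_L^2)+c$ on $[1/2,1]$.

2.4. *Rate of escape.* Theorem 2.3 remains useful when the second moments are infinite. The next statement should be compared with Theorem 2.11 of [11].

COROLLARY 2.11. *Let $X_0=o$, and let $B_t$ be the ball of radius $t$ around $o$.*

(i) *If $\sup_x\rho_x([L,\infty])\to0$ as $L\to\infty$, and $\log m(B_t)=o(t)$, then $d(o,X_t)/t\to0$ almost surely.*

(ii) *If $A=\sup_x\sum_{\ell\le\infty}\ell^\alpha\rho_x(\ell)<\infty$ for some $0<\alpha\le2$, and $m(B_t)$ grows at most polynomially, then almost surely*

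$$d(o,X_t)=O\big(t^{2/(2+\alpha)}(\log t)^{\alpha/(2+\alpha)}\big).$$

PROOF. Take $\mathcal R=\{\rho_x:x\in V\}$. By (10),

$$\mathbb P[d(o,X_t)\ge vt]\le2\sqrt{m(B_t)/m(o)}\,e^{-tI(v)}.$$

For $0\le s\le1$, Lemma 2.7 and the bound $w_\ell(s)\le e^s$ give $w_\ell(s)-1\le2s\min(\ell^2s,1)$. In case (i), $W(s)=1+o(s)$, so $I(v)>0$ for $v>0$. In case (ii), $W(s)\le1+2As^{1+\alpha/2}$, so $I(v)\ge\frac v2(\frac v{4A})^{2/\alpha}$ for $v\le1$. Both statements follow from the Borel–Cantelli lemma. □

2.5. *Sector condition.* No cycles are used in this section. Let $\mathcal E(f,g)=\langle(\mathrm{Id}-Q)f,g\rangle$.

THEOREM 2.12. *Let $M\ge1$, and suppose that*

$$\mathcal E(f,g)^2\le M^2\mathcal E(f,f)\mathcal E(g,g)$$

*for all real, finitely supported $f,g$. Then* (3) *and Theorem* 2.8 *hold with $\sigma=M$.*

PROOF. By continuity we may assume $K:=\sqrt{M^2-1}>0$. Let $\mathcal E^0$ and $\mathcal E^a$ be the symmetric and antisymmetric parts of $\mathcal E$. We first check that

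$$\mathcal E^a(f_1,f_2)^2\le K^2\mathcal E(f_1,f_1)\mathcal E(f_2,f_2).$$

If either function has zero energy, the sector condition makes the left side vanish. By the Gram–Schmidt procedure, we may therefore assume that $f_1,f_2$ are $\mathcal E^0$-orthonormal. Put $k=\mathcal E^a(f_1,f_2)$. The sector condition for $f_1$ and $f_1+kf_2$ reads $(1+k^2)^2\le M^2(1+k^2)$, so $k^2\le K^2$.

Now let $g\ge0$ be finitely supported with $\|g\|=1$. For $j=-1,0,1$, put

$$a_j=\sum_{x,y:\,\phi(y)-\phi(x)=j}m(x)q(x,y)g(x)g(y).$$

Take $f_1=g\cos(\theta\phi)$ and $f_2=g\sin(\theta\phi)$. The inequality $2\mathcal E^a(f_1,f_2)\le K(\mathcal E(f_1,f_1)+\mathcal E(f_2,f_2))$ becomes

$$(a_1-a_{-1})\sin\theta+K(a_1+a_{-1})\cos\theta\le K(1-a_0).$$

Let $\lambda=\sqrt{1+M^2\sinh^2s}$, and choose $\theta$ with $\lambda\cos\theta=\cosh s$ and $\lambda\sin\theta=K\sinh s$. Then

$$\langle Q_sg,g\rangle=a_0+(a_1+a_{-1})\cosh s+(a_1-a_{-1})\sinh s\le a_0+\lambda(1-a_0)\le\lambda.$$

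Lemma 2.5 and (11) give (3) and (15) with $\sigma=M$. The proof of Theorem 2.8 used the cycles only through (15), so it applies as well. □

## 3. Extremal chains.

3.1. *Definitions.* Fix a probability measure $\rho\ne\delta_1$ on $\{1,2,\dots,\infty\}$. Let $F$ be the direct sum of the groups $\mathbb Z_\ell$ over the finite $\ell$ in the support of $\rho$.

The *shear chain* $X_t=(Y_t,Z_t)$ on $\mathbb Z\times F$ moves as follows. Draw $\ell$ according to $\rho$. If $\ell=\infty$, add 1 to $Y$. Otherwise, let $k$ be the $\mathbb Z_\ell$-coordinate of $Z$ and make one of two moves, each with probability $1/2$:

- replace $k$ by $k+1$ and add $\xi^\ell_k$ to $Y$;
- replace $k$ by $k-1$ and add $\xi^\ell_{k-1}$ to $Y$.

Each move is a permutation of the state space, so $m\equiv1$ is invariant. For finite $\ell$, the orbits of either move are cycles of length $\ell$, because $\sum_k\xi_k^\ell=0$. Giving each orbit the weight $\rho(\ell)/2$ produces a cycle system with $\rho_x=\rho$ for every $x$.

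We restrict the chain to the connected component of $o=(0,0)$, and write $Y(y)$ for the first coordinate of a state $y$. Note that $d(o,y)\ge|Y(y)|$.

THEOREM 3.1. *Let $I$ be given by* (8) *with $\mathcal R=\{\rho\}$. The shear chain has the following properties.*

(i) *For every $0\le v<1$,*

$$\lim_{t\to\infty}\frac1t\log\sup_{y:\,d(o,y)\ge vt}p_t(o,y)=-I(v).$$

(ii) *If $\rho\in\mathcal R_L$ for some $L$ and $0<v<1$, there are $c>0$ and states $y_t$ such that $d(o,y_t)=vt+O(\sqrt t)$ and*

$$p_t(o,y_t)\ge ct^{-1/2}e^{-tI(d(o,y_t)/t)}.$$

(iii) *If $p_t(o,y)\le Ce^{-d^2(o,y)/(2at)}$ for some positive constants $a,C$ and all $y,t$, then*

$$a\ge\sum_{\ell\le\infty,\ \ell\ne1,3}\rho(\ell)\sigma_\ell^2.$$

Parts (i) and (ii) show that Theorems 2.3 and 2.9 are sharp. By (iii), the constant in Theorem 2.4 is optimal for every $\rho$ with $\rho(1)=\rho(3)=0$.

In particular, $\sigma_L$ is optimal for cycles of length at most $L$: take $\rho=\delta_L$, or $\rho=\delta_2$ if $L=3$. These chains are irreducible and satisfy all the assumptions of [11].

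Part (iii) and Theorem 2.4 also give a characterization: all chains of type $\{\rho\}$ satisfy a Gaussian bound if and only if $\rho$ has a finite second moment.

PROPOSITION 3.2. *For every $M\ge1$ there is a chain with $m\equiv1$ that satisfies the sector condition with constant $M$, and for which no bound $p_t(x,y)\le Ce^{-d^2(x,y)/(2at)}$ holds with $0<a<M^2$.*

3.2. *Proof of Theorem* 3.1 *and Proposition* 3.2. Both proofs use the classical exponential change of measure, in the following form.

LEMMA 3.3. *Let $(Y,Z)$ be a chain on $\mathbb Z\times F$, with $F$ finite, that is invariant under translations of $\mathbb Z$ and satisfies $|Y_{t+1}-Y_t|\le1$. Suppose that the matrices*

$$A_s(z,z')=\mathbb E\big[e^{s(Y_1-Y_0)};\,Z_1=z'\,\big|\,Z_0=z\big]$$

*are symmetric and irreducible, with top eigenvalue $\lambda(s)$. Fix $s\ge0$ and a state $o$ with $Y(o)=0$. Then there are $c>0$ and states $y_t$ such that*

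$$Y(y_t)=t\frac{\lambda'(s)}{\lambda(s)}+O(\sqrt t),\qquad p_t(o,y_t)\ge ct^{-1/2}\lambda(s)^te^{-sY(y_t)}.\tag{19}$$

PROOF. Let $g$ be the positive unit eigenvector of $A_s$. Change the law of the chain started at $o$ by the density $\lambda(s)^{-t}e^{sY_t}g(Z_t)/g(Z_0)$. Under the new law, $Z$ is an irreducible chain with stationary distribution $g^2$. The stationary mean increment of $Y$ is

$$v=\langle A_s'g,g\rangle/\lambda(s)=\lambda'(s)/\lambda(s).$$

Solving the Poisson equation on $F$, we can write $Y_t-vt$ as a martingale with bounded increments plus a bounded term. By Chebyshev's inequality, $|Y_t-vt|\le C\sqrt t$ with probability at least $1/2$. This window contains $O(\sqrt t)$ states, so one of them has probability at least $ct^{-1/2}$. Returning to the original law gives (19). □

PROOF OF THEOREM 3.1. The upper bound in (i) is Theorem 2.3.

Suppose first that the support of $\rho$ is a finite set, possibly containing $\infty$. Then

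$$A_s=\rho(\infty)e^s\,\mathrm{Id}+\sum_{\ell<\infty}\rho(\ell)A_s^\ell,$$

where $A_s^\ell$ is the symmetric matrix of the form in (6), acting on the $\mathbb Z_\ell$-coordinate. The tensor product of the Perron vectors of the $A_s^\ell$ is a positive eigenvector of $A_s$. Therefore $\lambda(s)=W(s)$ for $s\ge0$.

The function $\lambda'/\lambda$ equals $\rho(\infty)$ at $0$, and $W(s)\ge ce^s$ by (7). So $\lambda'/\lambda$ takes every value in $[\rho(\infty),1)$ on $s\ge0$. We claim that

$$\liminf_{t\to\infty}\frac1t\log\sup_{y:\,Y(y)\ge vt}p_t(o,y)\ge-I(v).\tag{20}$$

If $v<\rho(\infty)$, use (19) with $s=0$. Otherwise, use (19) with $\lambda'(s)/\lambda(s)=v'\in(v,1)$, which gives the lower bound $-I(v')$. Since $I$ is convex and finite on $[0,1)$, letting $v'\downarrow v$ yields (20). This proves (i) for finite support.

For (ii), use (19) with $\lambda'(s)/\lambda(s)=v$, and note that

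$$sY(y_t)-t\log W(s)\le tI(d(o,y_t)/t).$$

Crossing an edge labeled $+1$ back and forth leads from $(j,0)$ to $(j+2,0)$ in two steps. Since $F$ is finite, translation invariance gives $d(o,y)=|Y(y)|+O(1)$ on the component of $o$. This completes (ii).

For general $\rho$, let $\rho^{(L)}$ be $\rho$ conditioned on $\{1,\dots,L,\infty\}$, a set of probability $\theta_L\to1$. Denote the corresponding objects by $p_t^{(L)}$ and $W_L$. Then $p_t\ge\theta_L^tp_t^{(L)}$. Moreover $W_L/W\to1$ uniformly on $s\ge0$, because $|W_L-W|\le2(1-\theta_L)e^s$ and $W\ge ce^s$. Thus (20) passes to the limit, which proves (i).

Under the hypothesis of (iii), applying (19) to $\rho^{(L)}$ gives

$$(\theta_LW_L(s))^t\le C'\sqrt t\,\sup_{j\in\mathbb Z}e^{sj-j^2/(2at)}\le C'\sqrt t\,e^{as^2t/2}.$$

Letting $t\to\infty$ and then $L\to\infty$, we get $W(s)\le e^{as^2/2}$. Subtract 1, divide by $s^2/2$ and let $s\downarrow0$. Since every $w_\ell\ge1$, Fatou's lemma and Lemma 2.7 give (iii). □

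PROOF OF PROPOSITION 3.2. For $M=1$, take the simple random walk on $\mathbb Z$. Otherwise, choose $b\in(0,1)$ with $M^2=1+(1-b)^2/b$.

On $\mathbb Z\times\{1,-1\}$, let the chain jump from $(j,z)$ to $(j+z,z)$ with probability $1-b$, and to each of $(j\pm1,-z)$ with probability $b/2$. The counting measure is invariant, and

$$A_s=\begin{pmatrix}(1-b)e^s&b\cosh s\\ b\cosh s&(1-b)e^{-s}\end{pmatrix}.$$

The Fourier transform in $j$ turns $\mathrm{Id}-Q$ into $\mathrm{Id}-A_{i\theta}=S-iT$, with $S$ and $T$ real symmetric. The matrix $S$ has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $1-\cos\theta$ and $1-(1-2b)\cos\theta$. The matrix $T=(1-b)\sin\theta\operatorname{diag}(1,-1)$ exchanges these two directions. Hence, for $\theta\notin2\pi\mathbb Z$,

$$\big\|S^{-1/2}(S-iT)S^{-1/2}\big\|^2=1+\frac{(1-b)^2(1+\cos\theta)}{1-(1-2b)\cos\theta}\le1+\frac{(1-b)^2}b=M^2.$$

By Plancherel's identity and the Cauchy–Schwarz inequality, the sector condition holds with constant $M$.

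On the other hand,

$$\lambda(s)=(1-b)\cosh s+\sqrt{(1-b)^2\sinh^2s+b^2\cosh^2s}=1+\tfrac12M^2s^2+O(s^4).$$

As in the previous proof, (19) shows that a Gaussian bound with constant $a$ forces $\lambda(s)\le e^{as^2/2}$. Therefore $a\ge M^2$. □
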